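\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\def\dd{\mathinner{.\,.}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.97\textwidth}%
\textsf{\large #1}\par\smallskip\textbf{Input:} #2\par\smallskip\textbf{Query:} #3\end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Box-Shaped Patterns via Function Inversion:\\
Succinct Indexes for Strings in Two and Three Dimensions}
\author{Claude}
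\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text index should take little more space than the text, and it should search for a pattern in little more time than is needed to read it. For multidimensional strings, with patterns that are boxes of arbitrary side lengths, these goals have not been met together. In two dimensions, near-linear space was reached only recently [Gawrychowski and G\'orkiewicz; ESA 2025], and the existence of a succinct index has been posed as an open problem even for square patterns [Patel and Shah; ISAAC 2021]. In three dimensions, to our knowledge, every index with near-linear query time is polynomially larger than the text.

For a read-only text with $N$ cells in any fixed dimension $d$, we give an index of $o(N)$ bits. It counts the occurrences of a pattern with $m$ cells and longest side $w$, and finds one of them, in $\tO(m+(m/w^2)^3)$ time.\footnote{Throughout, $d$ is a constant, and $\tO(\cdot)$ hides factors polylogarithmic in $N$, with exponents that may depend on $d$.}
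\begin{itemize}
\item For $d=2$ and $d=3$, this is $\tO(m)$ for every pattern. For $d=2$, the index also lists all $\occ$ occurrences in $\tO(m+\occ)$ time.
\item For $d\ge4$, it is $\tO(m^{3-6/d})$. We show that a smaller exponent, even with $\tO(N)$ words of space, would beat the Fiat--Naor trade-off for a basic table lookup problem.
\end{itemize}
We build on an idea of Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and Starikovskaya [arXiv 2026], who use string synchronizing sets to shrink the domain of a function before inverting it.
\end{abstract}

\section{Introduction}

In text indexing, we preprocess a text so that the occurrences of a query pattern can be found quickly. For ordinary strings, suffix trees answer queries in near-optimal time using linear space, and succinct indexes come close to this time with far fewer bits. Images, videos, and volumetric scans are strings of dimension two or three. The natural query for them is a \emph{box}: a smaller array whose side lengths are known only at query time.

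For a two-dimensional text with $N$ cells and \emph{square} patterns, Giancarlo~\cite{Gia95} gave an analogue of the suffix tree that takes $\cO(N)$ words. For arbitrary rectangles, he proved that a natural class of suffix-tree-like indexes needs $\Omega(N^{3/2})$ space~\cite{Gia93}. Giancarlo and Grossi~\cite{GG97} studied such indexes in higher dimensions. Three decades after the lower bound, Gawrychowski and G\'orkiewicz~\cite{GG25} bypassed it with an index of $\cO(N\log N)$ words that lists the occurrences of an $m$-cell rectangle in $\cO(m+\occ\cdot\log^\epsilon N)$ time.

Two gaps remain. First, these indexes are not succinct. Compressed indexes for images were considered by M\"akinen and Navarro~\cite{MN08}. Patel and Shah~\cite{PS21} ask for a succinct index for two-dimensional pattern matching, and they obtain inverse suffix array queries in near-compact space. Second, near-linear space does not extend to three dimensions. A box then has quadratically many possible cross-sections, and one structure per cross-section takes about $N^{4/3}$ words in total, even if each is sampled as in~\cite{GG25}. This leaves the following question.

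\begin{center}
\textit{Can strings of dimension two and three be indexed for arbitrary boxes\\ in succinct space and with near-linear query time?}
\end{center}

\subsection{Indexes for Box-Shaped Patterns}

We show that they can. Our index is stored next to the text and needs only read-only access to it.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Fix $d\ge2$. For a $d$-dimensional text with $N$ cells and an integer $\tau\in[1\dd N]$, there is an index of $\cO(N/\tau)$ words with the following properties. Given a pattern with $m$ cells and longest side $w$, let $\lambda=\lceil m/w^2\rceil$. The index
\begin{enumerate}
\item counts the occurrences, and returns one if there is any, in $\tO(m+\tau^{4d}\lambda^3)$ time, and
\item lists all $\occ$ occurrences in $\tO(m+\tau^{4d}(\lambda^3+\lambda^2\cdot\occ))$ time.
\end{enumerate}
Queries are deterministic and always correct. The index is built in expected $N^{\cO(1)}$ time.
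\end{restatable}

Since $w\ge m^{1/d}$, we have $\lambda\le\lceil m^{1-2/d}\rceil$. Taking $\tau=\Theta(\log^2N)$ gives the following.

\begin{corollary}\label{cor:main}
With $o(N)$ bits on top of the read-only text, we can count the occurrences of a box-shaped pattern and find one of them in $\tO(m)$ time if $d\le3$, and in $\tO(m^{3-6/d})$ time if $d\ge4$. For $d=2$, we can list all occurrences in $\tO(m+\occ)$ time.
\end{corollary}

The time is also $\tO(m)$ in every dimension whenever $w\ge m^{1/3}$. For $d=2$, we reduce the space of~\cite{GG25} from $\cO(N\log N)$ words to $o(N)$ bits, and we lose polylogarithmic factors in the query time. For $d\ge3$, we know of no earlier index with these query times, even with $N^{1+o(1)}$ space.

\paragraph{Function inversion in indexing.}
Following Hellman~\cite{Hel80}, Fiat and Naor~\cite{FN00} showed that a function on a domain of size $n$ can be inverted with $\tO(n/t)$ words and $\tO(t^3)$ evaluations. Corrigan-Gibbs and Kogan~\cite{CK19} applied this to searching for short substrings. It has since been used for range searching in implicit sets~\cite{ACDI24} and for small indexes of one-dimensional strings~\cite{BBM26,Tha26}. These techniques may well extend to square patterns. Arbitrary boxes pose a different difficulty, because the number of shapes is polynomial. Inverting the map from boxes to their fingerprints gives near-linear space, but query time $\tO(m^3)$.

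\paragraph{Our approach.}
Charalampopoulos et al.~\cite{CEEGS26} use function inversion for random access in asymmetric streaming. They restrict their function to the positions of a string synchronizing set~\cite{KK19}. This shrinks the domain, and consistency of the set ensures that a query still needs only a few inversions. We apply this idea to the beams that run through the text along the longest side of the pattern. Two further steps are needed.
\begin{enumerate}
\item In~\cite{CEEGS26}, each evaluation of the function recomputes synchronizing positions by a scan, which we cannot afford. We instead share stored synchronizing sets among all cross-sections of similar size.
\item Because of this sharing, a pattern may consist of several periodic beams with unrelated periods. We bring such tuples of beams into a canonical form using the Chinese remainder theorem.
\end{enumerate}

\paragraph{A barrier.}
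We also give a reduction in the opposite direction. It starts from the problem of finding a row of a table that has given values in two given columns. An exponent below $3-6/d$ for any $d\ge4$ would improve on the Fiat--Naor trade-off for this problem, which is the best we know (\cref{thm:barrier}).

\subsection{Discussion and Open Problems}

We settle counting and finding an occurrence for $d\le3$, and listing for $d=2$, up to polylogarithmic factors that we have not tried to optimize. We do not settle listing for $d=3$, where each occurrence may cost $\tO(m^{2/3})$ time. For $d\ge4$, near-linear query time remains open, and \cref{thm:barrier} is a reduction rather than an unconditional lower bound. Finally, our construction treats each cross-section separately. Can the three-dimensional index be built in near-linear time?

\section{Technical Overview}\label{sec:overview}

Consider $d=3$ and patterns whose three sides are all $\Theta(h)$, so that $m=\Theta(h^3)$. To fit a function with a domain of size $Nt$ into near-linear space, we pay $\tO(t^3)$ time per query. We can thus afford $t=h$.

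\paragraph{Shrinking the domain.}
There are $\Theta(Nh^3)$ boxes of the relevant shapes. Once we fix one of the $\Theta(h^2)$ cross-sections, a box is a fragment of a \emph{beam}, which is a one-dimensional string whose symbols are slices. Sorting the suffixes of the beams handles all lengths at once, and the domain drops to $\Theta(Nh^2)$. Next, we keep only $\cO(N/h)$ positions per cross-section, called \emph{anchors}. The domain then has size $\cO(Nh)$, as desired. An occurrence corresponds to an anchor whose left and right contexts begin with the two parts of the pattern. This is a two-dimensional range query, as in~\cite{KU96,GG25}, and \cref{sec:range} answers it by function inversion.

\paragraph{Choosing the anchors.}
With evenly spaced anchors, we would have to try $h$ ways of splitting the pattern, for a total time of $h^4$. With a synchronizing set, a single split suffices. However, we cannot store one such set per cross-section, and recomputing anchors inside each evaluation again leads to time $h^4$. We therefore store anchors only for cross-sections whose sides are powers of two. Any other beam is the union of a constant number of these beams, which we call its \emph{tracks}. An anchor in any one track is enough.

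\paragraph{Periodic patterns.}
If no track of the pattern contains an anchor, then every track is periodic. Their union need not be, because the least common multiple of the periods can exceed $h$. We describe the union by its vector of phases, one per track. A shift along the beam moves this vector along a cyclic orbit. The pattern and the periodic regions of the text thus become intervals on such orbits, and counting occurrences becomes a weighted range query.

\section{Preliminaries}

We use the word RAM with words of $\Theta(\log N)$ bits, and we write $[n]=\{0,\dots,n-1\}$. The text $T$ is an array with $N=n_1\cdots n_d\ge2$ cells over an integer alphabet of size $\sigma=N^{\cO(1)}$. The pattern $P$ is an array over the same alphabet whose sides are no longer than those of $T$. An \emph{occurrence} is a box of $T$ equal to $P$, and we identify it with its smallest corner. We build one copy of the index per axis, so we may assume that the last side of $P$ is a longest one. Its length is $w$, and the other side lengths form the \emph{cross-section} $s=(s_1,\dots,s_{d-1})$.

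The smallest period of a one-dimensional string $X$ is $\per(X)$. We need the following standard consequence of the periodicity lemma.

\begin{fact}[see~\cite{FW65}]\label{fact:per}
If $Y$ is a fragment of $X$ with $|Y|\ge2\per(X)$, then $\per(Y)=\per(X)$.
\end{fact}

Let $p=\per(X)$ and $|X|\ge2p$. The \emph{root} of $X$ is the lexicographically least rotation of its length-$p$ prefix. The root is primitive, so its occurrences in $X$ start in a single residue class $\xi$ modulo $p$. The \emph{phase} of a position $x$ is $(x-\xi)\bmod p$. The string $X$ is determined by its length, its root, and the phase of its first position.

\subsection{Karp--Rabin Fingerprinting}

For a prime $q$ and non-zero $b_1,\dots,b_d\in\mathbb F_q$, the \emph{fingerprint}~\cite{KR87} of an array $X$ is $\sum_zX[z]\,b^z$, where $b^z=\prod_ib_i^{z_i}$ and coordinates start at zero.

\begin{lemma}\label{lem:fp}
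In expected polynomial time, we can choose $q=N^{\cO(1)}$ and $b_1,\dots,b_d$ so that distinct subarrays of $T$ of the same shape have distinct fingerprints. With $\cO(N/\tau)$ words, the fingerprint of any box of $T$ can be computed in $\tO(\tau^d)$ time. After $\tO(m)$-time preprocessing, the fingerprint of any box of $P$ can be computed in $\tO(1)$ time.
\end{lemma}

\begin{proof}
Take $q>\max(\sigma,2dN^4)$ and random $b_i$. There are at most $N^3$ pairs of boxes of equal shape. By the Schwartz--Zippel lemma, each pair with distinct contents collides with probability at most $dN/(q-1)$. So there is no collision with probability at least $1/2$. We check this by brute force and retry on failure.

Let $\Phi(x)$ be the sum of $T[z]\,b^z$ over the cells $z$ with $z_i<x_i$ for all $i$. By inclusion--exclusion, the fingerprint of a box follows from the values of $\Phi$ at its $2^d$ corners. We store $\Phi(x)$ whenever all $x_i$ are positive and some $x_i$ is divisible by $\tau$, which takes at most $dN/\tau$ words. Note that $\Phi(x)=0$ if some $x_i=0$. For any other $x$, round all coordinates down to multiples of $\tau$ to get $x'$. We sum over the fewer than $\tau^d$ cells of the box between $x'$ and $x$. The value of $\Phi$ is known at every corner of this box except $x$, so we can solve for $\Phi(x)$. For $P$, we tabulate all prefix sums.
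\end{proof}

For a cross-section $s$, call $y\in\Z^{d-1}$ \emph{valid} if $0\le y_i\le n_i-s_i$ for all $i$. The \emph{beam} $T_{y,s}$ is the string of length $n_d$ whose $x$-th symbol is the fingerprint of the box with corner $(y,x)$ and shape $(s,1)$. Beams of $P$ are defined in the same way. Each fragment of a beam corresponds to a box, and by its fingerprint we mean that of the box. Hence, for beams of $T$ with the same cross-section, we can compare two suffixes or two reversed prefixes lexicographically in $\tO(\tau^d)$ time, by binary searching for the first mismatch.

\subsection{String Synchronizing Sets}

\begin{fact}[Kempa and Kociumaka~\cite{KK19}]\label{fact:sss}
For a string $X$ of length $n$ and a positive integer $\ell\le n/2$, one can compute in polynomial time a set $S\subseteq[0\dd n-2\ell]$ of size $\cO(n/\ell)$ with the following properties.
\begin{description}
\item[(Consistency)] If $X[i\dd i+2\ell)=X[j\dd j+2\ell)$, then $i\in S$ if and only if $j\in S$.
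\item[(Density)] For $i\in[0\dd n-3\ell+1]$, the set $S\cap[i\dd i+\ell)$ is empty if and only if $\per(X[i\dd i+3\ell-1))\le\ell/3$.
\end{description}
\end{fact}

\section{Range Searching via Function Inversion}\label{sec:range}

In this section, a \emph{step} is a RAM operation or an oracle call, and $n=N^{\cO(1)}$.

\subsection{Listing a Small Preimage}

The following lemma uses Oechslin's rainbow tables~\cite{Oec03}. Rigorous versions of these tables are due to Naor and Sieradzki~\cite{NS26} and to Dinur, Golovnev, Yan, and Zhu~\cite{DGYZ26}, who also study reporting all preimages. We claim no novelty for the lemma and prove the worst-case form that we need.

\begin{lemma}\label{lem:list}
Let $n\ge4t^3$, and let $f:[n]\to[n]\cup\{\bot\}$ be given by an oracle, with $|f^{-1}(y)|\le t$ for all $y\ne\bot$. In an expected polynomial number of steps, we can build a structure of $\cO((n/t)\log n)$ words that lists $f^{-1}(y)$ for any $y\ne\bot$ in $\tO(t^3)$ steps.
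\end{lemma}

\begin{proof}
Take a prime $p\in[n\dd2n]$. Define $F:\Z_p\to\Z_p^2$ by $F(x)=(0,f(x))$ if $x<n$ and $f(x)\ne\bot$, and by $F(x)=(1,x)$ otherwise. Every value of $F$ has at most $t$ preimages.

\paragraph{One table.}
Draw $t$ independent, uniformly random affine maps $g_1,\dots,g_t:\Z_p^2\to\Z_p$. Each of them is pairwise independent. Let $a=\lfloor p/(4t^2)\rfloor\ge p/(8t^2)$. For $j\in[a]$, \emph{chain} $j$ starts at $v_0^j=(2,j)$ and continues with
\[x_c^j=g_c(v_{c-1}^j),\qquad v_c^j=F(x_c^j)\qquad\text{for the columns }c=1,\dots,t.\]
A chain is \emph{clean} if no other chain has the same end $v_t^j$. The table stores the maps $g_c$ and the sorted pairs $(v_t^j,j)$ of the clean chains. It \emph{covers} $x$ if $x=x_c^j$ for some clean chain $j$ and some column $c$.

To query $y$, we try every column $c$. We place $(0,y)$ in column $c$, walk to column $t$, and look up the result. At most one stored chain $j$ matches. We recompute $x_c^j$ and output it if $F(x_c^j)=(0,y)$. This finds all covered preimages of $y$ in $\tO(t^2)$ steps.

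\paragraph{Coverage.}
Fix $x$, $j$, and $c$, and condition on the event $x_c^j=x$. This event has probability $1/p$ for every choice of $g_1,\dots,g_{c-1}$, and it does not involve $g_{c+1},\dots,g_t$. Hence every $x_{c'}^{j'}$ with $c'\ne c$ is still uniform. So $x$ appears in another column with probability at most $at/p\le1/4$.

If two chains have distinct values in column $c'-1$, then by pairwise independence they meet in column $c'$ with probability at most $t/p$. For chain $j$ and another chain $j'$, this remains true under the conditioning, also for $c'=c$, because $x_c^{j'}$ is then uniform given $x_c^j$. So chain $j$ fails to be clean with probability at most $at^2/p\le1/4$.

Let $E_{j,c}$ be the event that $x_c^j=x$, chain $j$ is clean, and $x$ appears in no other column. We have shown that $\Pr[E_{j,c}]\ge1/(2p)$. These events are pairwise disjoint, since two chains that contain $x$ in the same column are not clean. Thus $x$ is covered with probability at least $at/(2p)\ge1/(16t)$.

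\paragraph{All tables.}
With $\lceil32t\ln p\rceil$ independent tables, all $x\in\Z_p$ are covered with probability at least $1-1/p$. We check this and retry on failure. The space is $\cO(t\log n\cdot(a+t))=\cO((n/t)\log n)$, because $t^2\le n/t$. A query visits all tables and removes duplicates, which takes $\tO(t^3)$ steps.
\end{proof}

\subsection{Implicit Range Searching}

\problembox{Implicit Range Searching}
{Items $0,\dots,n-1$, some of which are \emph{active}. The active items have integer weights bounded by $N^{\cO(1)}$, and they are arranged in $r=\cO(1)$ total orders. Oracles test activity, return weights, and compare two items in any of the orders.}
{One interval in each order, given by an oracle that tells whether an item lies before, inside, or after it. An active item \emph{matches} if it lies inside all $r$ intervals.}

Aronov, Cardinal, Dallant, and Iacono~\cite{ACDI24} solve this problem for short integer keys, with counting in $\tO(t^4)$ steps and $\tO(n/t)$ words. Our keys are long strings, and we need the exponent $3$. We therefore use a range tree~\cite{Ben80} with blocks of size $t$ at the bottom.

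\begin{lemma}\label{lem:range}
For every integer $t\ge1$, there is a structure of $\cO((n/t)\log^rn)$ words, built in an expected polynomial number of steps, that returns the number and the total weight of the matching items in $\tO(t^3)$ steps. It can also list them, producing the $j$-th item (or stopping) within $\tO(t^3+jt^2)$ steps. These time bounds hold even if the query oracles answer arbitrarily.
\end{lemma}

\begin{proof}
If $n<4t^3$, we store nothing and answer queries by a scan. Assume from now on that $n\ge4t^3$.

\paragraph{Layout.}
For a set $S$ of active items and $i\in[1\dd r]$, we define a structure $\mathcal D(S,i)$. Sort $S$ in the $i$-th order and cut it into \emph{blocks} of $t$ items, where only the last block may be shorter. Store the first item of each block, and the prefix sums of the sizes and weights of the blocks. If $i<r$, also build a balanced binary tree with the blocks as leaves. For each node $v$, store $\mathcal D(S_v,i+1)$, where $S_v$ is the union of the blocks below $v$. We start with $i=1$ and all active items.

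Label each $\mathcal D(S,i)$ by the depths of the $i-1$ tree nodes that lead to it. The structures with the same label form a \emph{layer}, and there are $\cO(\log^{r-1}n)$ layers. The sets within a layer are disjoint. The structure $\mathcal D(S_v,i+1)$ has as many blocks as there are leaves below $v$, since at most one of these leaves is short. By induction, each layer has at most $\lceil n/t\rceil$ blocks.

For each layer, let $f$ map an item to the number of its block in this layer, or to $\bot$ if it has none. We evaluate $f$ in $\tO(1)$ steps: binary search among the first items, move to the ancestor at the prescribed depth, and repeat in the next order. We apply \cref{lem:list} to $f$. The space is as claimed, and any block can now be listed in $\tO(t^3)$ steps.

\paragraph{Queries.}
When we visit $\mathcal D(S,i)$, all items of $S$ lie inside the first $i-1$ intervals. By binary search among the first items, we find at most two \emph{boundary} blocks with the following property: the blocks strictly between them lie inside the $i$-th interval, and all remaining blocks lie outside it. We list the boundary blocks and test their items directly.

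If $i<r$, we cover the blocks in between by $\cO(\log n)$ nodes with disjoint sets and recurse. If $i=r$, all items in these blocks match. We then use the prefix sums, or we list the blocks, each of which yields $t$ items in $\tO(t^3)$ steps. We visit $\cO(\log^{r-1}n)$ structures whatever the oracles answer, and the bounds follow.
\end{proof}

\section{The Index}

Let $\Lambda=\lceil\log_2N\rceil^{d+3}$ and $\ell_0=\tau\Lambda$. In every use of \cref{lem:range}, ties in an order are broken by item number, and items have weight $1$ unless stated otherwise. The non-empty structures are kept in a search tree, at a cost of $\cO(1)$ extra words each.

Until \cref{sec:final}, we analyze queries under the assumption that $P$ occurs in $T$. Every subarray of $P$ is then a subarray of $T$, so all fingerprint comparisons are correct.

\subsection{Warm-up: Small Patterns}

\begin{lemma}\label{lem:small}
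With $\cO(N/\tau)$ words, we can count the occurrences of a pattern with $w<3\ell_0$ in $\tO(m+\tau^{4d})$ time, and produce the $j$-th occurrence within $\tO(m+\tau^{4d}j)$ time.
\end{lemma}

\begin{proof}
For each cross-section $s$ with all $s_i<3\ell_0$, apply \cref{lem:range} with $t=\tau\Lambda(3\ell_0)^{d-1}=\tO(\tau^d)$. The items are the cells $(y,x)$ of $T$. An item is active if $y$ is valid for $s$, and the items are ordered by the suffixes $T_{y,s}[x\dd n_d)$. The occurrences of $P$ form the interval of suffixes with prefix $P_{0,s}$. An oracle call takes $\tO(\tau^d)$ time. There are at most $(3\ell_0)^{d-1}$ cross-sections, so the total space is $\cO(N\log N/(\tau\Lambda))$.
\end{proof}

\subsection{Sharing Anchors among Cross-Sections}

A \emph{class} is a pair $(\ell,u)$. Here, $\ell=2^j\ell_0$ for some integer $j\ge0$ with $3\ell\le n_d$, and $u$ is a cross-section whose sides $u_i\le n_i$ are powers of two. There are $\cO(\log^dN)$ classes. A pattern with $w\ge3\ell_0$ belongs to the class with $3\ell\le w<6\ell$ and $u_i\le s_i<2u_i$ for all $i$.

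Let $E(s)=\prod_i\{0,s_i-u_i\}$, a set of at most $2^{d-1}$ offsets. For $e\in E(s)$, we call $T_{y+e,u}$ a \emph{track} of $T_{y,s}$, and we call $Q_e=P_{e,u}$ a track of $P$. As $s_i<2u_i$, the tracks cover the whole cross-section. Therefore,
\begin{equation}\label{eq:tracks}
P\text{ occurs at }(y,x)\iff T_{y+e,u}[x\dd x+w)=Q_e\text{ for all }e\in E(s).
\end{equation}
A \emph{window} is a fragment of length $2\ell$ of a beam with cross-section $u$. For each class, we store the following.

\paragraph{Anchors.}
Apply \cref{fact:sss} to the concatenation of all beams $T_{z,u}$, whose length is at most $N$. Each selected position whose window lies within a single beam gives an \emph{anchor} $(z,x)$. We store the anchors in an array, and the fingerprints of their windows in a sorted \emph{dictionary}. By consistency, a window of $T$ starts at an anchor if and only if its fingerprint is in the dictionary.

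\paragraph{Records.}
We keep a slot for each valid $z$ and each multiple $x$ of $\ell$ with $x+2\ell\le n_d$. If the window $T_{z,u}[x\dd x+2\ell)$ has smallest period $p\le\ell/3$, the slot holds a \emph{record}. It consists of $p$, the fingerprint and one starting position of the root, and the endpoints of the maximal fragment with period $p$ that contains the window. We call this fragment the \emph{run} of the record.

\medskip
Anchors and records take $\cO(N/\ell)$ words per class, and $\cO(N/\tau)$ words overall. For each class, we also fix the parameter
\begin{equation}\label{eq:t}
t=\tau\Lambda\cdot\Bigl\lceil\frac{u_1\cdots u_{d-1}}{\ell}\Bigr\rceil .
\end{equation}
For each of the at most $u_1\cdots u_{d-1}$ cross-sections of the class, we will build $\cO(1)$ structures from \cref{lem:range}, with this $t$, with $r\le3$, and with $\cO(N/\ell)$ items. They take $\cO(N\log^3N/(\tau\Lambda))$ words per class, and thus $\cO(N/\tau)$ words overall.

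For the class of $P$, we have $u_1\cdots u_{d-1}\le m/w$ and $\ell>w/6$, so $t=\tO(\tau\lambda)$.

A query begins by looking up all windows of all tracks $Q_e$ in the dictionary, which takes $\tO(m)$ time. We call $P$ \emph{anchored} if some lookup succeeds.

\subsection{Anchored Patterns}

\begin{lemma}\label{lem:anchored}
The occurrences of an anchored pattern correspond bijectively to the matching items of one range query, with oracle calls that take $\tO(\tau^d)$ time.
\end{lemma}

\begin{proof}
We build one structure for each $s$ and each $e\in E(s)$. Its items are the anchors of the class. An anchor $(z,x)$ is active if $y=z-e$ is valid for $s$. The first order compares the reverses of the prefixes $T_{y,s}[0\dd x)$, and the second compares the suffixes $T_{y,s}[x\dd n_d)$. Note that the anchors come from a track, whereas the orders use the full cross-section.

Suppose that $Q_e[j\dd j+2\ell)$ is in the dictionary. We query the structure for $s$ and $e$. The first interval contains the items whose reversed prefix starts with the reverse of $P_{0,s}[0\dd j)$. The second contains those whose suffix starts with $P_{0,s}[j\dd w)$. A matching anchor $(z,x)$ gives an occurrence at $(z-e,x-j)$. Conversely, for an occurrence at $(y,x')$, the window at $(y+e,x'+j)$ is in the dictionary. So this position is an anchor, and it matches.
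\end{proof}

\subsection{Periodic Patterns}

\begin{lemma}\label{lem:periodic}
If $P$ is not anchored, then $\per(Q_e)\le\ell/3$ for all $e\in E(s)$.
\end{lemma}

\begin{proof}
The track $Q_e$ occurs in a beam of $T$, and none of its windows starts at an anchor. By density, each of its fragments of length $3\ell-1$ has a period of at most $\ell/3$. Two consecutive such fragments overlap in $3\ell-2$ symbols. By \cref{fact:per}, they have the same smallest period, and this is then a period of all of $Q_e$.
\end{proof}

Representing a periodic string by its root and phase is standard; see, e.g., \cite{KK19,BGKK20}. We extend this representation to tuples of strings. Write $\one=(1,\dots,1)$.

\begin{lemma}\label{lem:crt}
Let $k=\cO(1)$, let $p_1,\dots,p_k\le N$ be positive integers with least common multiple $L$, and let $\phi\in\Z_{p_1}\times\dots\times\Z_{p_k}$. In $\tO(1)$ time, we can compute the lexicographically least element $\phi^*$ of $\{\phi-A\one:A\in\Z\}$, and the unique $A\in[L]$ with $\phi=\phi^*+A\one$.
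\end{lemma}

\begin{proof}
Let $L_i=\mathrm{lcm}(p_1,\dots,p_i)$. We show by induction that the integers $A$ that lexicographically minimize the first $i$ coordinates of $\phi-A\one$ form one residue class $A_i$ modulo $L_i$. This is trivial for $i=0$, with $A_0=0$ and $L_0=1$.

Let $g=\gcd(L_i,p_{i+1})$. For $A=A_i+jL_i$, the next coordinate $(\phi_{i+1}-A_i-jL_i)\bmod p_{i+1}$ takes exactly the values that are congruent to $\phi_{i+1}-A_i$ modulo $g$. The least of them is attained for a single class of $j$ modulo $p_{i+1}/g$, which the extended Euclidean algorithm finds. Since $L_ip_{i+1}/g=L_{i+1}$, this determines $A_{i+1}$.
\end{proof}

\paragraph{Items.}
We build one more structure for each cross-section $s$. Its items are the slots $(y,x)$ of the class. Suppose that $y$ is valid for $s$ and that the slot $(y+e,x)$ holds a record for every $e\in E(s)$. Let $[\alpha\dd\beta)$ be the intersection of the runs of these records, viewed as intervals of positions. The item is active if, in addition, $x<\alpha+\ell$. All other items are inactive.

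For an active item, apply \cref{lem:crt} to the periods of its runs and their phases at $\alpha$. This gives $L$, $\phi^*$, and $A$. The \emph{type} $\kappa$ of the item consists of the periods, the fingerprints of the roots, and $\phi^*$. Let $B=A+\beta-\alpha$. The three orders compare $(\kappa,A)$ lexicographically, $B$, and $B\bmod L$, respectively. The weight is $\lfloor B/L\rfloor$. All these values fit into $\cO(1)$ words and are computed from the records in $\tO(1)$ time.

\begin{lemma}\label{lem:unique}
Suppose that $P$ is not anchored. For every occurrence $(y,x')$, exactly one active item $(y,x)$ satisfies $[x'\dd x'+w)\subseteq[\alpha\dd\beta)$.
\end{lemma}

\begin{proof}
For $e\in E(s)$, let $R_e$ be the maximal fragment of $T_{y+e,u}$ that has period $\per(Q_e)$ and contains the positions $[x'\dd x'+w)$. Let $[\alpha\dd\beta)$ be the intersection of the $R_e$, and let $x$ be the least multiple of $\ell$ with $x\ge\alpha$. As $\beta-\alpha\ge w\ge3\ell$, we have $[x\dd x+2\ell)\subseteq[\alpha\dd\beta)$. By \cref{lem:periodic,fact:per}, each slot $(y+e,x)$ holds a record with run $R_e$. So $(y,x)$ is active and has the required property.

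Now consider any active item $(y,\bar x)$ with this property. Its runs contain $[x'\dd x'+w)$, so by \cref{fact:per} and maximality they are the fragments $R_e$. Hence $\alpha\le\bar x<\alpha+\ell$, which forces $\bar x=x$.
\end{proof}

\begin{lemma}\label{lem:runs}
If $P$ is not anchored, then we can count its occurrences with $\tO(m)$ time and four range queries. We can list them with two range queries, in which every matching item yields at least one new occurrence, at a further cost of $\tO(1)$ time per occurrence.
\end{lemma}

\begin{proof}
We compute the period and root of each $Q_e$ with standard linear-time algorithms. Applying \cref{lem:crt} to the phases at position $0$ gives the type $\kappa'$ of $P$, its value $L$, and an offset $A'\in[L]$.

Consider an active item $(y,x)$ and a position $x'$ with $[x'\dd x'+w)\subseteq[\alpha\dd\beta)$. The phase vector at $x'$ is $\phi^*+(A+x'-\alpha)\one$. By \eqref{eq:tracks} and \cref{fact:per}, $P$ occurs at $(y,x')$ if and only if $\kappa=\kappa'$ and $A+x'-\alpha\equiv A'\pmod L$.

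Assume that $\kappa=\kappa'$, and write $x'=\alpha+A'-A+iL$. Let $\epsilon=0$ if $A\le A'$, and $\epsilon=1$ otherwise. The condition $x'\ge\alpha$ means that $i\ge\epsilon$. The condition $x'+w\le\beta$ means that $A'+w+iL\le B$. Put $B_\epsilon=A'+w+\epsilon L$. The item thus contains no occurrence if $B<B_\epsilon$. Otherwise, its number of occurrences is
\begin{equation}\label{eq:count}
\Bigl\lfloor\frac{B-B_\epsilon}{L}\Bigr\rfloor+1=\Bigl\lfloor\frac BL\Bigr\rfloor-\Bigl\lfloor\frac{B_\epsilon}L\Bigr\rfloor+
\begin{cases}1&\text{if }B\bmod L\ge B_\epsilon\bmod L,\\0&\text{otherwise.}\end{cases}
\end{equation}
For each $\epsilon\in\{0,1\}$, the items of type $\kappa'$ with this value of $\epsilon$ form an interval in the first order. The condition $B\ge B_\epsilon$ is an interval in the second order. One query, with the third order unrestricted, returns the number and total weight of the items that meet both conditions. This gives the sum of the first two terms on the right of \eqref{eq:count}. A second query, which also restricts the third order, gives the sum of the last term. By \cref{lem:unique}, each occurrence is counted once.

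To list the occurrences, we list the items of the first query for both values of $\epsilon$, and we step through the admissible values of $i$.
\end{proof}

\subsection{Obtaining the Index}\label{sec:final}

\mainthm*

\begin{proof}
The fingerprint table, the structures for small patterns, the anchors and records, and the structures with parameter \eqref{eq:t} each take $\cO(N/\tau)$ words. There are polynomially many components, and each is built in expected polynomial time.

Suppose first that $P$ occurs in $T$. If $w<3\ell_0$, we use \cref{lem:small}. Otherwise, \cref{lem:anchored} or \cref{lem:runs} reduces the query in $\tO(m)$ time to $\cO(1)$ range queries with $t=\tO(\tau\lambda)$, where a step takes $\tO(\tau^d)$ time. By \cref{lem:range}, counting and finding the first occurrence take $\tO(\tau^{d+3}\lambda^3)$ time, and listing adds $\tO(\tau^{d+2}\lambda^2)$ time per occurrence. As $d+3\le4d$, the claimed bounds follow.

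It remains to remove the assumption that $P$ occurs. We begin each query by running the listing procedure up to its first output, and we compare this candidate with $P$ cell by cell. We answer that there is no occurrence if there is no candidate, if the comparison fails, or if $P$ is not anchored and has a track with $\per(Q_e)>\ell/3$. None of this happens when $P$ occurs. When $P$ does not occur, no candidate can pass the comparison. The time bound also holds in this case, because \cref{lem:range} bounds the time to the first output for arbitrary oracle answers.
\end{proof}

\section{A Barrier in Higher Dimensions}

We relate box-shaped patterns to a problem that involves no strings.

\problembox{Two-Column Lookup}
{Two tables $X$ and $Y$, each with $R$ rows and $D$ columns, whose entries are integers bounded by a polynomial in $RD$.}
{Given columns $i,j$ and values $a,b$, decide whether some row $\rho$ has $X[\rho,i]=a$ and $Y[\rho,j]=b$.}

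Storing all positive answers takes $\cO(RD^2)$ words. A query is also an inversion of the function $(\rho,i,j)\mapsto(i,X[\rho,i],j,Y[\rho,j])$. So, for $t\le D$, the structure of Fiat and Naor~\cite{FN00} gives $\tO(RD^2/t)$ words and $\tO(t^3)$ time. When $R$ is a large polynomial in $D$, we know of no polynomially better trade-off.

\begin{theorem}\label{thm:barrier}
Let $d\ge3$ and $\gamma\ge1$. Suppose that every $d$-dimensional text has an index of $\tO(N)$ words that decides in $\tO(m^\gamma)$ time whether a box-shaped pattern occurs. Then two-column lookup can be solved with $\tO(RD^2/t)$ words and query time $\tO(t^{\gamma d/(d-2)})$, where $t=D^{(d-2)/(d-1)}$. In particular, if $\gamma<3-6/d$, then the query time is $\tO(t^{3-\delta})$ for a constant $\delta>0$.
\end{theorem}

\begin{proof}
Let $h=\lceil D^{1/(d-1)}\rceil$. Choose distinct points $z^{(1)},\dots,z^{(D)}$ whose first $d-1$ coordinates lie in $[1\dd h]$ and whose coordinates sum to $dh$. All their coordinates are positive, and no point is coordinatewise at most another.

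For each row $\rho$, create a cube indexed by $[-dh\dd dh]^d$. It holds a new symbol $\#$ at the origin, the value $X[\rho,i]$ at $z^{(i)}$, and the value $Y[\rho,j]$ at $-z^{(j)}$, for all $i$ and $j$. All other cells hold a new blank symbol. The text consists of these cubes stacked along the last axis. Thus $N=\Theta(Rh^d)=\Theta(RD^2/t)$.

For a query $(i,j,a,b)$, the pattern is the box with opposite corners $-z^{(j)}$ and $z^{(i)}$. It holds $\#$ at the origin, $a$ at $z^{(i)}$, $b$ at $-z^{(j)}$, and blanks elsewhere. An occurrence must align its $\#$ with the origin of some cube, and then it lies within that cube. By the choice of the points, the only table entries inside the box are those at its two corners. Hence the pattern occurs if and only if the answer to the query is positive. It has $\cO(h^d)=\cO(t^{d/(d-2)})$ cells, which gives the claimed time.
\end{proof}

For $d\ge3$, \cref{cor:main} has $\gamma=3-6/d$, and \cref{thm:barrier} turns it into query time $\tO(t^3)$. This is exactly the Fiat--Naor bound. In particular, any three-dimensional index with near-linear space and query time must match that bound for two-column lookup at $t=\sqrt D$.

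\begin{thebibliography}{99}\small
\bibitem{ACDI24} B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono. A general technique for searching in implicit sets via function inversion. In \emph{Proc.\ of SOSA}, 2024. arXiv:2311.12471.
\bibitem{BGKK20} S.~Ben-Nun, S.~Golan, T.~Kociumaka, and M.~Kraus. Time-space tradeoffs for finding a long common substring. In \emph{Proc.\ of CPM}, 2020. arXiv:2003.02016.
\bibitem{Ben80} J.~L. Bentley. Multidimensional divide-and-conquer. \emph{Commun.\ ACM}, 23(4), 1980.
\bibitem{BBM26} J.~Bibbens, L.~Borevitz, and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.
\bibitem{CEEGS26} P.~Charalampopoulos, T.~El Ghazi, J.~Ellert, P.~Gawrychowski, and T.~Starikovskaya. Suffix random access via function inversion: A key for asymmetric streaming string algorithms. arXiv preprint, April 2026.
\bibitem{CK19} H.~Corrigan-Gibbs and D.~Kogan. The function-inversion problem: Barriers and opportunities. In \emph{Proc.\ of TCC}, 2019.
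\bibitem{DGYZ26} I.~Dinur, A.~Golovnev, C.~Yan, and Y.~Zhu. Function inversion reporting. arXiv:2611.13294, 2026.
\bibitem{FN00} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J.\ Comput.}, 29(3), 2000.
\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc.\ Am.\ Math.\ Soc.}, 16, 1965.
\bibitem{GG25} P.~Gawrychowski and A.~G\'orkiewicz. Better indexing for rectangular pattern matching. In \emph{Proc.\ of ESA}, 2025.
\bibitem{Gia93} R.~Giancarlo. An index data structure for matrices, with applications to fast two-dimensional pattern matching. In \emph{Proc.\ of WADS}, 1993.
\bibitem{Gia95} R.~Giancarlo. A generalization of the suffix tree to square matrices, with applications. \emph{SIAM J.\ Comput.}, 24(3), 1995.
\bibitem{GG97} R.~Giancarlo and R.~Grossi. Multi-dimensional pattern matching with dimensional wildcards: Data structures and optimal on-line search algorithms. \emph{J.\ Algorithms}, 24(2), 1997.
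\bibitem{Hel80} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans.\ Inf.\ Theory}, 26(4), 1980.
\bibitem{KU96} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. In \emph{Proc.\ of WSP}, 1996.
\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J.\ Res.\ Dev.}, 31(2), 1987.
\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{Proc.\ of STOC}, 2019.
\bibitem{MN08} V.~M\"akinen and G.~Navarro. On self-indexing images -- image compression with added value. In \emph{Proc.\ of DCC}, 2008.
\bibitem{NS26} M.~Naor and M.~Sieradzki. Prism tables: Improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.
\bibitem{Oec03} P.~Oechslin. Making a faster cryptanalytic time-memory trade-off. In \emph{Proc.\ of CRYPTO}, 2003.
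\bibitem{PS21} D.~Patel and R.~Shah. Inverse suffix array queries for 2-dimensional pattern matching in near-compact space. In \emph{Proc.\ of ISAAC}, 2021.
\bibitem{Tha26} S.~V. Thankachan. Tiny suffix arrays. arXiv:2610.35543, 2026.
\end{thebibliography}
\end{document}
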